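# A short proof of local well-posedness for the compressible Navier–Stokes/Cahn–Hilliard system with vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Yin and Zheng recently proved local existence and uniqueness of strong solutions of the three-dimensional compressible Navier–Stokes/Cahn–Hilliard system when the initial density may vanish. We give a short proof of their theorem. A change of unknown turns the momentum equation and the two phase equations into one degenerate second-order equation $B_\rho z_t+Az=f$, with $B_\rho$ symmetric and nonnegative. One energy inequality for this equation and one Lipschitz estimate for $f$ then give existence, by Picard iteration, and uniqueness. The data are never approximated by data with positive density.

## 1. Introduction

### 1.1. The theorem

Let $\Omega\subset\mathbb R^3$ be a bounded connected smooth domain, and let $3<q<6$. We consider

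$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\\
&\rho u_t+\rho u\cdot\nabla u-\mathcal Lu+\nabla p(\rho)=-\Delta\phi\,\nabla\phi,\\
&\rho\phi_t+\rho u\cdot\nabla\phi=\Delta\mu,\\
&\rho\mu=-\Delta\phi+\rho\Psi'(\phi),
\end{aligned}\tag{1.1}
$$

with $u=0$ and $\partial_n\phi=\partial_n\mu=0$ on $\partial\Omega$. Here $\mathcal Lu=\lambda\Delta u+(\lambda+\eta)\nabla\operatorname{div}u$, where $\lambda>0$ and $2\lambda+3\eta\ge0$. We assume $p\in C^1([0,\infty))$ and $\Psi\in C^3(\mathbb R)$. This includes the case treated in [9], namely $p(\rho)=\rho^\gamma$ with $\gamma>1$ and $\Psi(s)=\frac14(s^2-1)^2$.

Write $L^r_TY$, $H^1_TY$ and $C_TY$ for $L^r(0,T;Y)$, $H^1(0,T;Y)$ and $C([0,T];Y)$. A *strong solution* on $[0,T]$ is a quadruple $(\rho,u,\phi,\mu)$ with $\rho\ge0$ that satisfies (1.1) almost everywhere, satisfies the boundary conditions, and has the regularity

$$
\begin{aligned}
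&\rho\in L^\infty_TW^{1,q}, &&\rho_t\in L^\infty_TL^2,\\
&u\in L^\infty_T(H^2\cap H^1_0)\cap L^2_TW^{2,q},\quad &&u_t\in L^2_TH^1_0,\quad \sqrt\rho\,u_t\in L^\infty_TL^2,\\
&\phi\in L^\infty_TH^3, &&\phi_t\in L^\infty_TH^1,\quad \sqrt\rho\,\phi_t\in L^\infty_TL^2,\\
&\mu\in L^\infty_TH^2, &&\mu_t\in L^2_TH^1 .
\end{aligned}\tag{1.2}
$$

The bounds on the time derivatives and the compact embeddings $W^{1,q}\subset C(\overline\Omega)$ and $H^3\subset H^2$ imply

$$
\rho\in C_TC(\overline\Omega),\qquad u\in C_TH^1_0,\qquad \phi\in C_TH^2,\qquad \mu\in C_TH^1. \tag{1.3}
$$

**Theorem 1.** *Let $0\le\rho_0\in W^{1,q}$ with $m:=\int_\Omega\rho_0>0$. Let $u_0\in H^2\cap H^1_0$, and let $\phi_0,\mu_0\in H^3$ with $\partial_n\phi_0=\partial_n\mu_0=0$. Suppose that, for some $g_0\in L^2$ and $h_0\in H^1$,*

$$
\begin{gathered}
\mathcal Lu_0-\nabla p(\rho_0)-\Delta\phi_0\nabla\phi_0=\sqrt{\rho_0}\,g_0,\qquad \Delta\mu_0=\rho_0h_0,\\
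\rho_0\mu_0=-\Delta\phi_0+\rho_0\Psi'(\phi_0).
\end{gathered}\tag{1.4}
$$

*Then for some $T>0$ there is exactly one strong solution on $[0,T]$ with*

$$(\rho,\rho u,\rho\phi)|_{t=0}=(\rho_0,\rho_0u_0,\rho_0\phi_0).$$

The further hypothesis $\int\rho_0h_0=0$ listed in [9] follows from $\Delta\mu_0=\rho_0h_0$ and $\partial_n\mu_0=0$.

### 1.2. Previous results

The model is due to Abels and Feireisl [1]. For positive density, Kotschote and Zacher [7] constructed local strong solutions of a related compressible model. Giorgini and Temam [6] treated the nonhomogeneous incompressible model. For the compressible Navier–Stokes equations alone, strong solutions with vacuum were obtained under a compatibility condition by Salvi and Straškraba [10], Choe and Kim [5], and Cho, Choe and Kim [4]. As reported in [9], Ding, Li, Yan and Zheng solved the one-dimensional problem with vacuum globally in time.

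Theorem 1, for the power-law pressure and the quartic potential, is the main theorem of Li, Yin and Zheng [9]. Blow-up criteria for the system have since been studied in [12]. To our knowledge, the proof in [9] is the only one available. It has five stages.

1. The density is made positive, and a residual is added to the chemical relation to preserve compatibility.
2. The phase variables are discretized, the capillary force is modified, and a fixed point is found in each Galerkin dimension.
3. Estimates uniform in the dimension, using weighted projections, allow a first passage to the limit.
4. Estimates uniform in the lower bound of the density, together with a continuation criterion, allow a second passage to the limit. These estimates use a corrected energy to remove terms containing $\phi_{tt}$.
5. Uniqueness is proved separately, with another corrected energy.

### 1.3. What is new

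Our contribution is the following reformulation and the proof it gives. The extension to general $p$ and $\Psi$ is a by-product. Put

$$G(s)=\Psi'(s)-s,\qquad w=\mu-G(\phi).$$

The chemical relation becomes $(\rho-\Delta)\phi=\rho w$. In vacuum it cannot be solved for $w$. It can always be solved for $\phi$, because the total mass is positive:

$$\phi=K_\rho w:=(\rho-\Delta)^{-1}(\rho w).$$

The phase equation then takes the form $\rho K_\rho w_t-\Delta w=\cdots$, and the operator $\rho K_\rho$ is symmetric and nonnegative. This is the same structure as in the momentum equation $\rho u_t-\mathcal Lu=\cdots$. The first two conditions in (1.4) become a single compatibility condition for the pair $z=(u,w)$.

As a result, stages 1–4 are replaced by one Picard iteration with the original data. The same two estimates, Lemma 2(a) and Lemma 5, bound the iterates, prove that they converge, and prove uniqueness. The only regularization of the evolution equation is a linear ordinary differential equation in the proof of Lemma 2.

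Several ingredients are borrowed. Linear equations with a degenerate operator in front of the time derivative, and their pseudoparabolic regularization, are classical [3, 8, 11]; we prove the version we need. Bounding iterates in a strong norm and contracting them in a weak one is the usual scheme for compressible fluids, as in [4]. The weak norms we use are essentially those of the uniqueness proof in [9]. No result of [9] is used.

## 2. Notation and standard facts

We write $\|\cdot\|_r$ for the $L^r(\Omega)$ norm, and integrals without limits are over $\Omega$. On $H^1$, the symbol $\Delta$ denotes the weak Neumann Laplacian, $\langle\Delta w,\chi\rangle=-\int\nabla w\cdot\nabla\chi$. If a function is continuous in time with values in $L^2$, then a Sobolev bound valid for almost every $t$ is valid for every $t$. We use this without comment.

**Sobolev inequalities.** We have $H^1\subset L^6$ and $H^2\subset W^{1,q}\subset L^\infty$. With Hölder's inequality these give

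$$
\|ab\|_{H^1}\le C\|a\|_{W^{1,q}}\|b\|_{H^1},\qquad \|ab\|_{(H^1)'}\le C\|a\|_2\|b\|_{H^1},\tag{2.1}
$$

$$
\|a\|_{W^{1,q}}\le C\|a\|_{H^1}^{\sigma}\|a\|_{H^2}^{1-\sigma},\qquad \sigma=\tfrac3q-\tfrac12>0. \tag{2.2}
$$

**Elliptic regularity** (see [2], and [4] for the Lamé system). Let $u\in H^1_0$ and $w\in H^1$, with $\mathcal Lu\in L^r$ for $r\in\{2,q\}$ and $\Delta w\in H^j$ for $j\in\{0,1\}$. Then

$$
\|u\|_{W^{2,r}}\le C\|\mathcal Lu\|_r,\qquad \|w\|_{H^{j+2}}\le C(\|\Delta w\|_{H^j}+\|w\|_2),\qquad \partial_nw=0. \tag{2.3}
$$

**The continuity equation.** Let $v\in L^2_T(W^{2,q}\cap H^1_0)$ and $0\le\rho_0\in W^{1,q}$. Then the problem $\rho_t+\operatorname{div}(\rho v)=0$, $\rho(0)=\rho_0$, has a solution $\rho\in C_TL^2$ that is nonnegative, has constant mass, and satisfies

$$
\|\rho(t)\|_{W^{1,q}}\le\|\rho_0\|_{W^{1,q}}\exp\Big(C_*\int_0^t\|v\|_{W^{2,q}}\,ds\Big),\qquad C_*=C_*(\Omega,q). \tag{2.4}
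$$

We recall the classical argument. For smooth $\rho_0$ and $v$, characteristics give a smooth nonnegative solution of constant mass. Testing the equation with $\rho^{q-1}$ and its gradient with $|\nabla\rho|^{q-2}\nabla\rho$ gives $\frac d{dt}\|\rho\|_{W^{1,q}}\le C_*\|v\|_{W^{2,q}}\|\rho\|_{W^{1,q}}$. In general, approximate $\rho_0$ and $v$ in their spaces by smooth functions. The corresponding solutions are bounded in $L^\infty_TW^{1,q}\cap H^1_TL^q$, and any weak limit has the stated properties.

## 3. A linear lemma

Let $V$ be a real Hilbert space with norm $\|\cdot\|$, and let $0<T\le1$. Let $A:V\to V'$ be bounded and linear. Let $B(t):V\to V'$ be bounded, linear, symmetric and nonnegative, and of class $C^1$ on $[0,T]$ in operator norm. Define the seminorm $|y|_t=\langle B(t)y,y\rangle^{1/2}$. Assume that there is $k>0$ such that, for all $y$ and $t$,

$$
\|y\|^2\le k\big(\langle Ay,y\rangle+|y|_t^2\big),\qquad |\langle B'(t)y,y\rangle|\le k\,|y|_t\,\|y\|. \tag{3.1}
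$$

For nonnegative $\alpha,\beta\in L^2(0,T)$, we say that $F\in L^2_TV'$ is *controlled by* $(\alpha,\beta)$ if

$$|\langle F(t),y\rangle|\le\alpha(t)\|y\|+\beta(t)|y|_t\qquad\text{for a.e. }t\text{ and all }y\in V.$$

We then put

$$Q=\int_0^T(\alpha^2+T\beta^2)\,dt.$$

The factor $T$ in front of $\beta^2$ will make the convection terms small.

**Lemma 2.** *The following hold with a constant $C_k$ that depends only on $k$.*

*(a) Suppose that $y\in H^1_TV$ solves $By'+Ay=F$ or $(By)'+Ay=F$, where $F$ is controlled by $(\alpha,\beta)$. Then*

$$\sup_t|y(t)|_t^2+\int_0^T\|y\|^2\,dt\le C_k\big(|y(0)|_0^2+Q\big).$$

*(b) Let $f\in H^1_TV'$, with $f'$ controlled by $(\alpha,\beta)$. Let $z_0\in V$ and $\kappa\ge0$ satisfy*

$$|\langle f(0)-Az_0,y\rangle|\le\kappa|y|_0\qquad\text{for all }y\in V. \tag{3.2}$$

*Then there is $z\in H^1_TV$ with $Bz'+Az=f$, $z(0)=z_0$, and*

$$\operatorname*{ess\,sup}_t|z'(t)|_t^2+\int_0^T\|z'\|^2\,dt\le C_k(\kappa^2+Q).$$

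*Proof.* (a) Let $E(t)=|y(t)|_t^2$. Testing with $y$ gives

$$E'+2\langle Ay,y\rangle=2\langle F,y\rangle\pm\langle B'y,y\rangle,$$

where the sign depends on which of the two equations holds. By (3.1),

$$E'+\tfrac2k\|y\|^2\le 2E+2\alpha\|y\|+2\beta\sqrt E+k\sqrt E\,\|y\|.$$

Use $2\beta\sqrt E\le T\beta^2+E/T$, and absorb the two terms containing $\|y\|$ by Young's inequality. This gives

$$E'+\tfrac1k\|y\|^2\le\big(2+k^3+\tfrac1T\big)E+2k\alpha^2+T\beta^2 .$$

The coefficient of $E$ has integral at most $3+k^3$ over $[0,T]$, so Gronwall's inequality proves (a).

(b) Let $J:V\to V'$ be the Riesz isomorphism, and let $B_\varepsilon=B+\varepsilon J$ for $\varepsilon>0$. Replacing $B$ by $B_\varepsilon$ increases the seminorm and does not change $B'$. So (3.1) and the control of $f'$ remain valid with the same $k,\alpha,\beta$.

The operator $B_\varepsilon(t)$ is invertible, and its inverse is $C^1$ in $t$. Hence the linear ordinary differential equation

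$$z_\varepsilon'=B_\varepsilon^{-1}(f-Az_\varepsilon),\qquad z_\varepsilon(0)=z_0,$$

has a solution in $C^1([0,T];V)$. Its derivative $y=z_\varepsilon'$ belongs to $H^1_TV$ and solves $(B_\varepsilon y)'+Ay=f'$. By (3.2),

$$E_0:=\langle B_\varepsilon(0)y(0),y(0)\rangle=\langle f(0)-Az_0,y(0)\rangle\le\kappa\sqrt{E_0},$$

so $E_0\le\kappa^2$. Part (a), applied with $B_\varepsilon$, now gives the asserted bound for $z_\varepsilon$, uniformly in $\varepsilon$.

Along a sequence $\varepsilon\to0$ we have $z_\varepsilon\rightharpoonup z$ in $H^1_TV$, and $\varepsilon Jz_\varepsilon'\to0$ in $L^2_TV'$. Thus $Bz'+Az=f$ and $z(0)=z_0$. The bound passes to the limit because it defines a closed convex subset of $H^1_TV$. ∎

## 4. The operator $B_\rho$

From now on $V=H^1_0(\Omega)^3\times H^1(\Omega)$, and $\|\cdot\|$ is its $H^1$ norm. For $R>0$ let

$$\mathcal D_R=\Big\{\rho\in W^{1,q}:\ \rho\ge0,\ \int\rho=m,\ \|\rho\|_{W^{1,q}}\le R\Big\}.$$

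Unless stated otherwise, constants $C$ depend only on $R$, $m$ and $\Omega,q,\lambda,\eta,p,\Psi$. They never depend on $T$.

Let $\rho\in\mathcal D_R$. The mean $\bar w$ of $w\in H^1$ satisfies $m\bar w=\int\rho w-\int\rho(w-\bar w)$. Poincaré's inequality therefore gives

$$\|w\|_{H^1}\le C\Big(\|\nabla w\|_2+\Big|\int\rho w\Big|\Big). \tag{4.1}$$

Since $|\int\rho w|^2\le m\int\rho w^2$, the form

$$a_\rho(w,\chi)=\int(\nabla w\cdot\nabla\chi+\rho w\chi)$$

is an inner product on $H^1$. It is equivalent to the usual one, uniformly in $\rho\in\mathcal D_R$. So $N_\rho=(\rho-\Delta)^{-1}:(H^1)'\to H^1$ exists and has norm at most $C$. Put $K_\rho w=N_\rho(\rho w)$, which means that

$$a_\rho(K_\rho w,\chi)=\int\rho w\chi\qquad\text{for all }\chi\in H^1. \tag{4.2}$$

For $z=(u,w)\in V$ define

$$Az=(-\mathcal Lu,\,-\Delta w),\qquad B_\rho z=(\rho u,\ \rho K_\rho w).$$

By (4.2),

$$\langle B_\rho z,\tilde z\rangle=\int\rho u\cdot\tilde u+a_\rho(K_\rho w,K_\rho\tilde w).$$

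Thus $B_\rho$ is symmetric and nonnegative, and its seminorm is given by

$$|z|_\rho^2=\|\sqrt\rho\,u\|_2^2+a_\rho(K_\rho w,K_\rho w)\le C\|z\|^2. \tag{4.3}$$

**Lemma 3.** *Let $\rho\in\mathcal D_R$ and $z=(u,w)\in V$.*

*(a) We have $\partial_nK_\rho w=0$ and*

$$\|K_\rho w\|_{H^1}+\|B_\rho z\|_2\le C|z|_\rho,\qquad \|B_\rho z\|_q\le C\|z\|,\qquad \|K_\rho w\|_{H^3}\le C\|w\|_{H^1}.$$

*(b) For $g\in L^2$ and $h\in H^1$,*

$$|\langle(\sqrt\rho\,g,\rho h),z\rangle|\le C(\|g\|_2+\|h\|_{H^1})\,|z|_\rho .$$

*(c) $\|z\|^2\le C(\langle Az,z\rangle+|z|_\rho^2)$.*

*(d) The operators $N_\rho:(H^1)'\to H^1$, $K_\rho:H^1\to H^1$ and $B_\rho:V\to V'$ are Lipschitz functions of $\rho\in\mathcal D_R$, from the $L^2$ distance to the operator norm, with constant $C$.*

*(e) Let $\rho\in C_TL^2$ and $v\in C_TH^1_0$ satisfy $\rho_t+\operatorname{div}(\rho v)=0$, with $\rho(t)\in\mathcal D_R$ and $\|v(t)\|_{W^{1,q}}\le R$. Then $\|\rho_t\|_2\le C$. The operators $K=K_{\rho(t)}$ and $B=B_{\rho(t)}$ are $C^1$ in $t$, and*

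$$K'w=N_\rho[\rho_t(w-Kw)],\qquad \|K'w\|_{H^1}\le C\|w\|_{H^1},\qquad |\langle B'z,z\rangle|\le C|z|_\rho\|z\|. \tag{4.4}$$

*In particular, $A$ and $B$ satisfy (3.1) with $k=C$.*

*Proof.* (a) The first two bounds follow from (4.3), $\|\rho\|_\infty\le C$ and $H^1\subset L^q$. The remaining claims follow from $-\Delta K_\rho w=\rho(w-K_\rho w)$, (2.1) and (2.3).

(b) By (4.2), the pairing equals $\int g\cdot\sqrt\rho\,u+a_\rho(K_\rho w,h)$. Apply the Cauchy–Schwarz inequality.

(c) Since $\lambda+\eta>0$, we have $\langle Az,z\rangle\ge\lambda\|\nabla u\|_2^2+\|\nabla w\|_2^2$. Part (b) with $g=0$ and $h=1$ gives $|\int\rho w|\le C|z|_\rho$. Now use (4.1) for $w$ and Poincaré's inequality for $u$.

(d) Let $M_\rho:H^1\to(H^1)'$ be multiplication by $\rho$. By (2.1), its operator norm satisfies $\|M_{\rho_1}-M_{\rho_2}\|\le C\|\rho_1-\rho_2\|_2$. The claim follows from

$$N_{\rho_1}-N_{\rho_2}=N_{\rho_1}(M_{\rho_2}-M_{\rho_1})N_{\rho_2},\qquad K_\rho=N_\rho M_\rho,\qquad B_\rho=\operatorname{diag}(M_\rho,\,M_\rho N_\rho M_\rho).$$

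(e) By (2.1), $\|\rho_t\|_2=\|\operatorname{div}(\rho v)\|_2\le C$. For $a,b\in H^1$ we have

$$\int\rho_t\,ab=\int\rho v\cdot\nabla(ab),\qquad \|\nabla(ab)\|_{3/2}\le C\|a\|_{H^1}\|b\|_{H^1}.$$

The function $\rho v$ is continuous in $L^2$ and bounded in $L^\infty$, so it is continuous in $L^3$. Hence $M=M_{\rho(t)}$ is $C^1$ in operator norm. Its derivative $M'$ is multiplication by $\rho_t$, and has norm at most $C$.

It follows that $N=(M-\Delta)^{-1}$ is $C^1$, with $N'=-NM'N$. Differentiating the formulas in the proof of (d) gives $K'=NM'(I-K)$ and

$$\langle B'z,z\rangle=2\int\rho\,(v\cdot\nabla u)\cdot u+\langle M'Kw,\,2w-Kw\rangle .$$

In absolute value, this is at most

$$C\|\sqrt\rho\,u\|_2\|\nabla u\|_2+C\|Kw\|_{H^1}\|w\|_{H^1}\le C|z|_\rho\|z\|.\qquad ∎$$

## 5. The reformulated system

By Lemma 3(a), the number

$$\Lambda_R=\sup\{\|K_\rho w\|_{H^3}:\ \rho\in\mathcal D_R,\ \|w\|_{W^{1,q}}\le R\}$$

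is finite. Let $\mathcal S_R$ be the set of triples $X=(\rho,z,\phi)$, with $z=(u,w)\in V$, such that

$$\rho\in\mathcal D_R,\qquad \|z\|_{W^{1,q}}\le R,\qquad \|\phi\|_{H^3}\le\Lambda_R,\qquad \partial_n\phi=0 .$$

Recall that $G(s)=\Psi'(s)-s$ is of class $C^2$. For $X\in\mathcal S_R$ define

$$
\begin{aligned}
S(X)&=N_\rho\big[(w-\phi)\operatorname{div}(\rho u)\big],\\
b(X)&=\big(u\cdot\nabla u,\ \ u\cdot\nabla\phi-S(X)\big),\\
f(X)&=\big(-\nabla p(\rho)-\Delta\phi\,\nabla\phi,\ \ \Delta G(\phi)\big)-\rho\,b(X).
\end{aligned}
$$

A *path* is a map $X:[0,T]\to\mathcal S_R$ such that

$$\rho\in C_TL^2,\quad z\in H^1_TV,\quad \phi\in H^1_TH^1,\quad u\in L^2_TW^{2,q},\quad \rho_t+\operatorname{div}(\rho u)=0 .$$

Lemma 3(e) applies to every path, with $v=u$. A path $X^+$ is a *successor* of the path $X$ if

$$B_\rho z^+_t+Az^+=f(X),\qquad \phi^+=K_\rho w^+ . \tag{5.1}$$

**Lemma 4.** *(a) Given a strong solution of mass $m$, put $w=\mu-G(\phi)$. For large $R$, the triple $(\rho,(u,w),\phi)$ is a path that is its own successor.*

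*(b) Conversely, suppose that a path is its own successor, and that $z\in L^\infty_TH^2$, $\phi_t\in L^\infty_TH^1$ and $\sqrt\rho\,u_t\in L^\infty_TL^2$. Put $\mu=w+G(\phi)$. Then $(\rho,u,\phi,\mu)$ is a strong solution.*

*Proof.* In both cases $\phi\in L^\infty_TH^3$, $\phi_t\in L^\infty_TH^1$ and $\partial_n\phi=0$. By the chain rule,

$$G(\phi)\in L^\infty_TH^2,\qquad \partial_tG(\phi)\in L^\infty_TH^1,\qquad \partial_nG(\phi)=0.$$

So $w$ lies in $L^\infty_TH^2\cap H^1_TH^1$ exactly when $\mu$ does, and then $\partial_nw=\partial_n\mu$. The other regularity requirements follow from the definitions and from the bound on $\rho_t$ in Lemma 3(e).

The last equation of (1.1) reads $(\rho-\Delta)\phi=\rho w$, that is, $\phi=K_\rho w$. Both sides of this identity are continuous in time, so it holds for all $t$ if it holds for almost all $t$. When it holds, (4.4) and the continuity equation give

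$$\phi_t=K_\rho w_t-S(X).$$

After this substitution, the second and third equations of (1.1), together with $\partial_n\mu=0$, are exactly the two components of $B_\rho z_t+Az=f(X)$. ∎

The next lemma contains all the estimates of $f$ that we need. For two triples $X_1,X_2$, the symbol $\delta$ denotes a difference. For example, $\delta\rho=\rho_1-\rho_2$ and $\delta f=f(X_1)-f(X_2)$.

**Lemma 5.** *For $X,X_1,X_2\in\mathcal S_R$ and $y\in V$, we have $b(X)\in L^2\times H^1$, $\|f(X)\|_q\le C$, and*

$$|\langle\delta f,y\rangle|\le C\big(\|\delta\rho\|_2+\|\delta\phi\|_{H^1}\big)\|y\|+C\|\delta z\|\,|y|_{\rho_1}. \tag{5.2}$$

*Proof.* Write $f=\operatorname{div}\Sigma-\rho b$, where

$$\Sigma=\Big(\big(\tfrac12|\nabla\phi|^2-p(\rho)\big)I-\nabla\phi\otimes\nabla\phi,\ \ G'(\phi)\nabla\phi\Big).$$

On $\mathcal S_R$, the functions $\rho,u,w,\phi,\nabla\phi$ are bounded in $W^{1,q}\subset L^\infty$. Since $\Sigma$ is a $C^1$ function of $(\rho,\phi,\nabla\phi)$, it is bounded in $W^{1,q}$. Also $u\cdot\nabla u$ is bounded in $L^q$, while $u\cdot\nabla\phi$ and $S$ are bounded in $H^1\subset L^q$. This proves the first two claims.

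For (5.2), put $d=\|\delta\rho\|_2+\|\delta\phi\|_{H^1}$ and $\theta=w-\phi$. For $\chi\in H^1$, integration by parts gives

$$\int\delta[\theta\operatorname{div}(\rho u)]\,\chi=\int\delta\theta\,\operatorname{div}(\rho_2u_2)\,\chi-\int\delta(\rho u)\cdot\nabla(\theta_1\chi).$$

By (2.1), the right side is bounded by $C(d+\|\delta z\|)\|\chi\|_{H^1}$. Together with Lemma 3(d), this gives

$$\|\delta S\|_{H^1}\le C(d+\|\delta z\|). \tag{5.3}$$

Now decompose

$$
\begin{aligned}
\delta f={}&\operatorname{div}\delta\Sigma-\delta\rho\;b(X_2)-\big(0,\ \rho_1u_1\cdot\nabla\delta\phi\big)\\
&-\rho_1\big(\delta u\cdot\nabla u_2+u_1\cdot\nabla\delta u,\ \ \delta u\cdot\nabla\phi_2-\delta S\big).
\end{aligned}
$$

Pair this with $y$, and integrate the first term by parts. There is no boundary term, because the vector component of $y$ vanishes on $\partial\Omega$ and $\partial_n\phi_i=0$. The first line therefore contributes at most

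$$\|\delta\Sigma\|_2\|\nabla y\|_2+\|\delta\rho\|_2\|b(X_2)\|_3\|y\|_6+C\|\nabla\delta\phi\|_2\|y\|_2\le Cd\,\|y\|.$$

For the second line, we have

$$\|\delta u\cdot\nabla u_2+u_1\cdot\nabla\delta u\|_2\le\|\delta u\|_6\|\nabla u_2\|_3+\|u_1\|_\infty\|\nabla\delta u\|_2\le C\|\delta z\|.$$

By (2.1) and (5.3), we also have $\|\delta u\cdot\nabla\phi_2-\delta S\|_{H^1}\le C(d+\|\delta z\|)$. By Lemma 3(b), the second line contributes at most $C(d+\|\delta z\|)|y|_{\rho_1}$. Since $|y|_{\rho_1}\le C\|y\|$, this proves (5.2). ∎

## 6. Contraction and uniqueness

For two paths on $[0,T]$, put

$$D(X_1,X_2)=\sup_t\|\delta\phi\|_{H^1}^2+\int_0^T\|\delta z\|^2\,dt .$$

**Lemma 6.** *Let $T\le1$, and let $X_1,X_2$ be paths with successors $X_1^+,X_2^+$. Suppose that $\delta\rho=0$ and $B_{\rho_1}\delta z^+=0$ at $t=0$, and that*

$$\int_0^T\big(\|u_1\|_{W^{2,q}}+\|\partial_tz_2^+\|^2\big)\,dt\le\Gamma. \tag{6.1}$$

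*Then, with a constant $C_\Gamma$ that may also depend on $\Gamma$,*

$$\sup_t\|\delta\rho\|_2^2+D(X_1^+,X_2^+)\le C_\Gamma\,T\,D(X_1,X_2).$$

*Proof.* Write $D=D(X_1,X_2)$. The difference of the densities solves

$$\partial_t\delta\rho+\operatorname{div}(\delta\rho\,u_1)=-\operatorname{div}(\rho_2\,\delta u).$$

By (2.1), the right side has $L^2$ norm at most $C\|\delta z\|$. Testing with $\delta\rho$ gives

$$\frac d{dt}\|\delta\rho\|_2^2\le\Big(\|\operatorname{div}u_1\|_\infty+\frac1T\Big)\|\delta\rho\|_2^2+CT\|\delta z\|^2 .$$

By Gronwall's inequality, $\sup_t\|\delta\rho\|_2^2\le C_\Gamma TD$.

Next, $y=\delta z^+$ solves

$$B_{\rho_1}y'+Ay=\delta f-(B_{\rho_1}-B_{\rho_2})\,\partial_tz_2^+ ,$$

and its seminorm vanishes at $t=0$. By Lemma 5 and Lemma 3(d), the right side is controlled by

$$\alpha=C(1+\|\partial_tz_2^+\|)\|\delta\rho\|_2+C\|\delta\phi\|_{H^1},\qquad \beta=C\|\delta z\| .$$

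For this pair $Q\le C_\Gamma TD$. Lemma 2(a) therefore gives

$$\sup_t|\delta z^+|_{\rho_1}^2+\int_0^T\|\delta z^+\|^2\,dt\le C_\Gamma TD .$$

Finally, $\delta\phi^+=K_{\rho_1}\delta w^++(K_{\rho_1}-K_{\rho_2})w_2^+$. By Lemma 3(a) and (d),

$$\|\delta\phi^+\|_{H^1}^2\le C\big(|\delta z^+|_{\rho_1}^2+\|\delta\rho\|_2^2\big)\le C_\Gamma TD.\qquad ∎$$

**Proof of uniqueness in Theorem 1.** Take two strong solutions on $[0,T]$ with the same initial values of $(\rho,\rho u,\rho\phi)$. Both have mass $m$ at all times. By Lemma 4(a), for large $R$ they give paths $X_1,X_2$ with $X_i^+=X_i$. Choose $\Gamma$ so that (6.1) holds on all of $[0,T]$.

For these paths,

$$B_{\rho_i}z_i=(\rho_iu_i,\ \rho_i\phi_i).$$

So the initial conditions of Theorem 1 are exactly those required in Lemma 6.

Choose $0<\tau\le\min(1,T)$ with $C_\Gamma\tau<1$. On $[0,\tau]$, Lemma 6 gives $D(X_1,X_2)=0$ and $\delta\rho=0$. Hence $X_1=X_2$ there, and so also $\mu_1=\mu_2$. The same $R$ and $\Gamma$ work on every subinterval, so finitely many repetitions cover $[0,T]$. ∎

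## 7. Existence

In this section $T\le1$, and constants may also depend on the initial data.

**Step 1: the data.** Put $w_0=\mu_0-G(\phi_0)$, $z_0=(u_0,w_0)$ and $X_0=(\rho_0,z_0,\phi_0)$. Then $z_0\in V\cap H^2$ and $\partial_nw_0=0$. The last condition in (1.4) says that $\phi_0=K_{\rho_0}w_0$. Fix

$$R=1+\|z_0\|_{W^{1,q}}+e^{C_*}\|\rho_0\|_{W^{1,q}},$$

so that $X_0\in\mathcal S_R$. The first two conditions in (1.4) say that

$$f(X_0)-Az_0=(\sqrt{\rho_0}\,g_0,\ \rho_0h_0)-\rho_0\,b(X_0).$$

Since $b(X_0)\in L^2\times H^1$, Lemma 3(b) gives a constant $\kappa$ such that

$$|\langle f(X_0)-Az_0,y\rangle|\le\kappa|y|_{\rho_0}\qquad\text{for all }y\in V. \tag{7.1}$$

**Step 2: one iteration.** Call a path *admissible* if

$$X(0)=X_0,\qquad \int_0^T\big(\|\phi_t\|_{H^1}^2+T\|z_t\|^2\big)\,dt\le1 . \tag{7.2}$$

Let $X$ be either an admissible path or the constant map $X\equiv X_0$. We show that, if $T$ is small independently of $X$, there is an admissible path $X^+$ satisfying (5.1). In both cases (7.2) holds and Lemma 3(e) applies, with $v=u$ or $v=0$ respectively.

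Apply (5.2) to $X_1=X(t)$ and $X_2=X(s)$. This gives

$$\|f(X(t))-f(X(s))\|_{V'}\le C\,\Big|\int_s^t\big(1+\|\phi_t\|_{H^1}+\|z_t\|\big)\,d\tau\Big|,$$

so $f(X)\in H^1_TV'$. Dividing (5.2) by $|t-s|$ and letting $s\to t$ shows that $\frac d{dt}f(X)$ is controlled by

$$\alpha=C(1+\|\phi_t\|_{H^1}),\qquad\beta=C\|z_t\| .$$

By (7.2), $Q\le C$. In view of (7.1), Lemma 2(b) gives $z^+\in H^1_TV$ with

$$B_\rho z_t^++Az^+=f(X),\qquad z^+(0)=z_0,\qquad \operatorname*{ess\,sup}_t|z^+_t|_\rho+\|z_t^+\|_{L^2_TV}\le C .$$

In particular, $\|z^+(t)-z_0\|\le C\sqrt T$.

Apply (2.3) to $Az^+=f(X)-B_\rho z_t^+$. By Lemma 5 and Lemma 3(a), for almost every $t$,

$$\|z^+\|_{H^2}\le C(1+|z_t^+|_\rho),\qquad \|u^+\|_{W^{2,q}}\le C(1+\|z^+_t\|).$$

Put $\phi^+=K_\rho w^+$. Then $\phi^+(0)=\phi_0$ and $\phi_t^+=K_\rho w_t^++K'w^+$. By Lemma 3(a) and (e),

$$\|\phi_t^+\|_{H^1}\le C(|z_t^+|_\rho+\|z^+\|).$$

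Altogether, with $C_1$ independent of $X$ and $T$,

$$
\|z^+\|_{L^\infty_TH^2}+\|z_t^+\|_{L^2_TV}+\|u^+\|_{L^2_TW^{2,q}}+\|\sqrt\rho\,u_t^+\|_{L^\infty_TL^2}+\|\phi_t^+\|_{L^\infty_TH^1}\le C_1. \tag{7.3}
$$

By (7.3) and (2.2),

$$
\begin{gathered}
\sup_t\|z^+-z_0\|_{W^{1,q}}\le CT^{\sigma/2},\qquad \int_0^T\|u^+\|_{W^{2,q}}\,dt\le C_1\sqrt T,\\
\int_0^T\big(\|\phi^+_t\|_{H^1}^2+T\|z^+_t\|^2\big)\,dt\le 2C_1^2T .
\end{gathered}
$$

Take $T$ so small that the three right sides are at most $1$. Let $\rho^+$ solve the continuity equation with velocity $u^+$ and initial value $\rho_0$.

The first bound gives $\|z^+\|_{W^{1,q}}\le R$, and hence $\|\phi^+\|_{H^3}\le\Lambda_R$. The second bound and (2.4) give $\rho^+(t)\in\mathcal D_R$. So $X^+=(\rho^+,z^+,\phi^+)$ is a path, and the third bound makes it admissible.

**Step 3: convergence.** Start from $X^0\equiv X_0$ and put $X^{n+1}=(X^n)^+$. For $n\ge1$, the map $X^n$ is an admissible path and $X^{n+1}$ is a successor of it. By (7.3), Lemma 6 applies to $X^n$ and $X^{n+1}$ with $\Gamma=C_1+C_1^2$. Since $\Gamma$ does not depend on $T$, we may also require $C_\Gamma T\le\frac14$. Then

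$$\sup_t\|\rho^{n+1}-\rho^n\|_2^2+D(X^{n+1},X^{n+2})\le\tfrac14D(X^n,X^{n+1})\qquad(n\ge1).$$

Hence there is $X=(\rho,z,\phi)$ such that

$$\rho^n\to\rho\ \text{ in }C_TL^2,\qquad z^n\to z\ \text{ in }L^2_TV,\qquad \phi^n\to\phi\ \text{ in }C_TH^1 .$$

By (7.3), we also have $z^n\rightharpoonup z$ in $H^1_TV$, so $z^n(t)\rightharpoonup z(t)$ in $V$ for every $t$. The set $\mathcal S_R$ is bounded, closed and convex in $W^{1,q}\times W^{1,q}\times H^3$, and is therefore weakly compact. It follows that $X(t)\in\mathcal S_R$ for all $t$, and that $X(0)=X_0$.

Weak lower semicontinuity in (7.3) gives

$$z\in L^\infty_TH^2,\qquad u\in L^2_TW^{2,q},\qquad \phi_t\in L^\infty_TH^1 .$$

Moreover, $\sqrt{\rho^n}\to\sqrt\rho$ in $C_TL^4$, and $u_t^{n+1}\rightharpoonup u_t$ in $L^2_TL^6$. Thus $\sqrt{\rho^n}\,u_t^{n+1}\rightharpoonup\sqrt\rho\,u_t$ in $L^2_TL^2$, and (7.3) gives $\sqrt\rho\,u_t\in L^\infty_TL^2$.

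It remains to pass to the limit in the equations. Since $\rho^nu^n\to\rho u$ in $L^2_TL^2$, the continuity equation holds, so $X$ is a path. By Lemma 5, $f(X^n)\to f(X)$ in $L^2_TV'$. By Lemma 3(d), $B_{\rho^n}\to B_\rho$ and $K_{\rho^n}\to K_\rho$ in operator norm, uniformly in $t$. We may therefore let $n\to\infty$ in

$$B_{\rho^n}z_t^{n+1}+Az^{n+1}=f(X^n),\qquad\phi^{n+1}=K_{\rho^n}w^{n+1}.$$

This shows that $X$ is its own successor.

By Lemma 4(b), $(\rho,u,\phi,\mu)$ with $\mu=w+G(\phi)$ is a strong solution, so it satisfies (1.2) and (1.3). Since $X(0)=X_0$, its value at $t=0$ is $(\rho_0,u_0,\phi_0,\mu_0)$. This completes the proof of Theorem 1. ∎
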